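# Sharp bounds on the rate-cost tradeoff in linear control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a linear stochastic system regulated under a quadratic cost over a rate-limited link. Kostina and Hassibi bounded its rate-cost function below in terms of the entropy power of the noise, and showed that a quantizer approaches this bound at high resolution when the noise is smooth and the system is fully actuated. We sharpen both results. First, every noise of finite variance and entropy requires at least as much rate as a certain Gaussian noise with the same entropy and no larger covariance. One Gaussian serves all plants and all costs. The resulting bound is exact for Gaussian noise, and it yields the best possible bound in terms of the covariance and the entropy. Second, for any noises of finite variance, with full or partial observations and at every cost, the minimum quantizer entropy exceeds the rate-cost function by at most $\log(6\ell+8)$, where $\ell$ is the rank of the input matrix. The worst-case gap is $\log\ell+O(1)$ in general and $\frac12\log \ell+O(1)$ for Gaussian systems.

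**Index terms:** LQR control, directed information, causal rate-distortion theory, entropy power, variable-length quantization.

## I. Introduction

### A. System model

Consider the system
$$X_{i+1}=\mathsf AX_i+\mathsf BU_i+V_i,\qquad Y_i=\mathsf CX_i+W_i, \tag{1}$$
with state $X_i\in\mathbb R^n$, control $U_i\in\mathbb R^m$, and $\ell\triangleq\operatorname{rank}\mathsf B\ge1$. The vectors $X_1,V_1,W_1,V_2,W_2,\dots$ are independent, with zero means and finite second moments. The $V_i$ are copies of a vector $V$ with covariance $\mathsf\Sigma_V$. An encoder that has seen $Y^i=(Y_1,\dots,Y_i)$ sends a message to the controller, which then chooses $U_i$. The system is *fully observed* if $Y_i=X_i$.

*Notation.* Logarithms are natural. The entropy power of $X\in\mathbb R^n$ is $N(X)=e^{2h(X)/n}/(2\pi e)$. We write $\operatorname{Cov}(X|U)$ for the covariance matrix of $X-\mathbb E[X|U]$.

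### B. The rate-cost tradeoff

For $\mathsf Q,\mathsf R,\mathsf S_t\succeq0$, with the terminal weight $\mathsf S_t$ the same for all horizons, let
$$\mathrm{LQR}_t=\mathbb E\Big[\sum_{i=1}^{t-1}\big(X_i^\top\mathsf QX_i+U_i^\top\mathsf RU_i\big)+X_t^\top\mathsf S_tX_t\Big].$$
The rate-cost and entropy-cost functions of [1], both normalized per time step, are
$$\mathbb R(b)=\limsup_{t\to\infty}\ \inf\frac1t\sum_{i=1}^tI(Y^i;U_i|U^{i-1}),\qquad \mathbb H(b)=\limsup_{t\to\infty}\ \inf\frac1tH(U^t).$$
The infima run over policies $\{P_{U_i|U^{i-1},Y^i}\}$ with $\mathrm{LQR}_t\le tb$. Clearly $\mathbb R(b)\le\mathbb H(b)$. Let $c_t$ be the minimum of $\mathrm{LQR}_t$ over all policies, and let $b_{\min}=\limsup c_t/t$.

The Riccati recursion is
$$\mathsf\Phi_i=\mathsf R+\mathsf B^\top\mathsf S_{i+1}\mathsf B,\quad \mathsf L_i=\mathsf\Phi_i^{-1}\mathsf B^\top\mathsf S_{i+1},\quad \mathsf M_i=\mathsf L_i^\top\mathsf\Phi_i\mathsf L_i,\quad \mathsf S_i=\mathsf Q+\mathsf A^\top(\mathsf S_{i+1}-\mathsf M_i)\mathsf A .$$
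As in [1], we take the $\mathsf\Phi_i$ to be invertible. Results that involve the steady state use the following condition.

**(A)** As $t-i\to\infty$, these matrices converge to limits $\mathsf\Phi\succ0,\mathsf L,\mathsf M,\mathsf S$, and the pair $(\mathsf A,\mathsf W)$ is detectable, where $\mathsf W\triangleq\mathsf A^\top\mathsf M\mathsf A$.

Detectability is automatic if $\mathsf M\succ0$ or if $\mathsf A-\mathsf{BLA}$ is stable. It excludes unstable modes that the controller has no reason to track. Under (A), a fully observed system has $c_t/t\to b_{\min}=\operatorname{tr}(\mathsf\Sigma_V\mathsf S)$.

### C. Prior art

For a fully observed system with $h(V)>-\infty$, Kostina and Hassibi [1, Th. 1] proved
$$\mathbb R(b)\ge\log|\det\mathsf A|+\frac n2\log\Big(1+\frac{N(V)(\det\mathsf M)^{1/n}}{(b-b_{\min})/n}\Big). \tag{2}$$
They also gave variants for systems with stable modes or with fewer controls than states. These bounds are generally not exact even for Gaussian noise, for which Tanaka et al. [2], [3] expressed $\mathbb R(b)$ as a semidefinite program. Further bounds for vector Markov sources with additive noise appear in [4].

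If $\mathsf M\succ0$ and $V$ has a regular density, [1, Th. 2] bounds $\mathbb H(b)$ by the right side of (2) plus $O(\log n)$ plus a term that depends on the plant and the noise and vanishes as $b\downarrow b_{\min}$. The partially observed case is treated there only for Gaussian noises.

Two other kinds of bounds on $\mathbb H(b)-\mathbb R(b)$ are known.

- Dithered uniform quantization, which goes back to Ziv [5] and Zamir and Feder [6], loses at most about $0.754$ bit per dimension. For Gaussian control and tracking, see [7]–[9], where the loss can be as low as about $0.254$ bit per dimension. These gaps are linear in the dimension.
- Atay, Chandrasekaran and Kostina [10] used the strong functional representation lemma of Li and El Gamal [11] to obtain a gap of $\log(\mathbb R(b)+1)+O(1)$, even for nonlinear systems. This gap grows without bound with the rate. For general channel simulation the logarithm of the rate is unavoidable [11], [12].

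### D. Our contribution

We replace the scalar $N(V)$ in (2) by a matrix $\mathsf K_V$, and show that the exact Gaussian rate-cost function, evaluated at $\mathsf K_V$, bounds $\mathbb R(b)$ below (Theorem 1). This determines the least rate compatible with a given noise covariance and entropy (Theorem 2).

We then bound $\mathbb H(b)-\mathbb R(b)$ by a quantity that is logarithmic in $\ell$ and depends on nothing else (Theorem 3). This covers non-Gaussian partially observed systems, a case left open in [1]. The bound is optimal up to an additive constant (Theorem 4).

### E. Technical approach

For the converse, we integrate the estimation error matrix of $V$ in Gaussian noise over all signal-to-noise ratios. This gives a matrix whose trace is essentially $2h(V)$, by the identity of Guo, Shamai and Verdú [13]. Its behavior under addition follows the Verdú–Guo proof of the entropy power inequality [14]; Lehec [15] uses a related device. A fixed-point argument yields coordinates in which this matrix vanishes, and these define $\mathsf K_V$. The Lagrange multipliers of the Gaussian problem then turn the matrix into a potential that telescopes over time.

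The closest comparison theorems are those of Zamir and Feder [16], for independent scalars, and of Aras and Courtade [17], where the comparison Gaussian may depend on the linear maps involved.

For achievability, we simulate a near-optimal test channel by the exponential races of [11], one stage at a time as in [10]. The overhead of such a simulation is known to depend on how well the output predicts the information density [18]–[20]. Our new step shows that near-optimality in squared error forces a prediction error of $O(\ell)$ per stage, whatever the rate. It relies on Ziv's comparison [5] and on a predictor that may look at future outputs.

### F. Paper organization

Section II states the results on control. Section III states the underlying compression theorem, and Section IV reduces control to compression. Sections V and VI prove the lower and upper bounds, respectively.

## II. Main results

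### A. Fully observed system

For $\mathsf K\succ0$ and $d>0$, define
$$\mathbb R_{\rm G}(\mathsf K,d)=\min\Big\{\frac12\log\frac{\det(\mathsf{APA}^\top+\mathsf K)}{\det\mathsf P}\ :\ 0\prec\mathsf P\preceq\mathsf{APA}^\top+\mathsf K,\ \ \operatorname{tr}(\mathsf{WP})\le d\Big\}. \tag{3}$$
This is the convex program of [2], [3] for Gaussian noise of covariance $\mathsf K$.

**Theorem 1.** *Let $h(V)>-\infty$. There is a matrix $\mathsf K_V$, depending only on the law of $V$, with*
$$0\prec\mathsf K_V\preceq\mathsf\Sigma_V,\qquad \det\mathsf K_V=N(V)^n, \tag{4}$$
*such that every fully observed system satisfying (A) obeys*
$$\mathbb R(b)\ge\mathbb R_{\rm G}(\mathsf K_V,\,b-b_{\min})\qquad\text{for all } b>b_{\min}. \tag{5}$$

Any matrix supplied by Lemma 2 below will do. For Gaussian noise, $\mathsf K_V=\mathsf\Sigma_V$. If $V=\mathsf T\xi$ with $\mathsf T$ invertible and $\xi$ having independent coordinates, one may take $\mathsf K_V=\mathsf T\operatorname{diag}(N(\xi_j))\mathsf T^\top$.

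Theorem 1 implies (2). Indeed, by Minkowski's determinant inequality, the objective in (3) is at least
$$\frac n2\log\Big(|\det\mathsf A|^{2/n}+\frac{N(V)}{(\det\mathsf P)^{1/n}}\Big),$$
and $(\det\mathsf W\det\mathsf P)^{1/n}\le d/n$ by the arithmetic-geometric mean inequality. More generally, the next result shows that (5) implies every bound that is valid for all noises with a given covariance and at least a given entropy.

**Theorem 2.** *Consider a fully observed system satisfying (A), with $X_1=0$. Let $\mathsf\Sigma\succ0$, $0<\nu\le(\det\mathsf\Sigma)^{1/n}$ and $d=b-\operatorname{tr}(\mathsf{\Sigma S})>0$. Then*
$$\inf_{V:\ \mathsf\Sigma_V=\mathsf\Sigma,\ N(V)\ge\nu}\mathbb R(b)\ =\inf_{0\prec\mathsf K\preceq\mathsf\Sigma,\ \det\mathsf K\ge\nu^n}\mathbb R_{\rm G}(\mathsf K,d). \tag{6}$$

The case $\nu^n=\det\mathsf\Sigma$ says that (5) is an equality for Gaussian noise at every cost, in agreement with [3].

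### B. Fully or partially observed system

The next theorem needs neither (A) nor a noise density.

**Theorem 3.** *For every system (1) and every $b>b_{\min}$,*
$$\mathbb H(b)\le\mathbb R(b)+\log(6\ell+8). \tag{7}$$
*If $X_1$ and the noises are Gaussian, then also*
$$\mathbb H(b)\le\mathbb R(b)+\log(7\sqrt\ell). \tag{8}$$

**Theorem 4.** *There is an absolute constant $c$ with the following property. For every $\ell\ge1$ there are a controllable, fully observed system with $n=m=\ell$, whose noise is a finite Gaussian mixture, and a cost $b>b_{\min}$ such that*
$$\mathbb H(b)\ge\mathbb R(b)+\log\ell-c .$$
*There are also such a system with Gaussian noise and a cost for which $\mathbb H(b)\ge\mathbb R(b)+\frac12\log\ell-c$.*

Theorem 3 also removes the smoothness hypothesis from the high-resolution conclusion of [1, Th. 2].

**Corollary 1.** *Consider a fully observed system satisfying (A), with $\mathsf W\succ0$ and $h(V)>-\infty$. As $b\downarrow b_{\min}$, the two sides of (2) differ by $o(1)$. Hence $\mathbb H(b)$ exceeds the right side of (2) by at most $\log(6n+8)+o(1)$.*

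### C. Operational implications

By [1, Prop. 1], the right side of (5) is a lower bound on the capacity of any channel, in the class considered there, that supports cost $b$.

Over a noiseless link, encode $U_i$ by a prefix code matched to $P_{U_i|U^{i-1}}$. By Theorem 3, the rate is then within $\log_2(6\ell+8)+1$ bits per step of $\mathbb R(b)$. No shared dither is needed: at time 1 the encoder selects one of three deterministic codes.

These codes come from random coding and depend on the horizon, so they are less practical than the lattice scheme of [1]. For small $\ell$, or at rates below about $3\ell$ bits, the earlier gaps in Section I-C are numerically smaller than that in (7).

## III. Causal compression of an arbitrary source

Let $O^t$ be any sequence of random vectors. Let $Z_i\in\mathbb R^\ell$ be a square-integrable function of $O^i$. A *causal reproduction* is a sequence $\hat Z^t$ in $\mathbb R^\ell$ such that $\hat Z^i-O^i-O^t$ is a Markov chain for every $i$. Its distortion is $\frac1t\sum_i\mathbb E\|Z_i-\hat Z_i\|^2$. By causality,
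$$\sum_{i=1}^tI(O^i;\hat Z_i|\hat Z^{i-1})=I(O^t;\hat Z^t).$$
Let $R_t(d)$ and $H_t(d)$ be the infima of $\frac1tI(O^t;\hat Z^t)$ and $\frac1tH(\hat Z^t)$ over causal reproductions with distortion at most $d$.

**Theorem 5.** *For all $t\ge1$ and $d>0$,*
$$H_t(d)\le R_t(d)+\log(6\ell+8)+\frac{\log3}t .$$
*If $O^t$ is Gaussian and each $Z_i$ is linear in $O^i$, then $6\ell+8$ may be replaced by $7\sqrt\ell$.*

The case $t=1$ concerns ordinary entropy-coded vector quantization. There it replaces Ziv's universal loss of $0.754\,\ell$ bits by $\log_2\ell+O(1)$ bits.

## IV. Separating control from communication

We recall the reduction of [1, Secs. III–IV] in the form that we need. Define the uncontrolled system by
$$S_1=X_1,\qquad S_{i+1}=\mathsf AS_i+V_i,\qquad O_i=\mathsf CS_i+W_i .$$
Both $X_i-S_i$ and $Y_i-O_i$ are linear functions of $U^{i-1}$. Put
$$\mathsf F_i=\mathsf\Phi_i^{1/2}\mathsf L_i\mathsf A,\qquad Z_i=\mathsf F_i\,\mathbb E[S_i|O^i],\qquad \hat Z_i=-\mathsf\Phi_i^{1/2}U_i-\mathsf F_i(X_i-S_i).$$

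The control $U_t$ does not affect the cost, so we set it to zero. For each $i<t$, the map $U^i\mapsto\hat Z^i$ is a bijection. Policies therefore correspond to causal reproductions $\hat Z^{t-1}$, with the same directed information and the same entropy.

Completing the squares shows that $\mathrm{LQR}_t$ equals $\sum_{i<t}\mathbb E\|\mathsf F_iS_i-\hat Z_i\|^2$ plus a constant independent of the policy. Since $S_i-O^i-\hat Z_i$ is a Markov chain, orthogonality gives
$$\mathrm{LQR}_t=c_t+\sum_{i<t}\mathbb E\|Z_i-\hat Z_i\|^2. \tag{9}$$
In the fully observed case, $O_i=S_i$ and $Z_i=\mathsf F_iS_i$. Under (A), $\mathsf W_i\triangleq\mathsf F_i^\top\mathsf F_i\to\mathsf W$ as $t-i\to\infty$.

## V. Converse theorems: tools and proofs

### A. A matrix form of entropy

Let $X\in\mathbb R^n$ be square-integrable, and let $G\sim\mathcal N(0,\mathsf I)$ be independent of $(X,U)$. For $h(X|U)>-\infty$, define
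$$\mathsf E_s(X|U)=\operatorname{Cov}(X\,|\,U,\sqrt sX+G),\qquad \mathsf\Delta(X|U)=\int_0^\infty\Big(\mathsf E_s(X|U)-\frac{\mathsf I}{1+s}\Big)ds .$$
For orthogonal $\mathsf O$, we have $\mathsf\Delta(\mathsf OX|U)=\mathsf O\mathsf\Delta(X|U)\mathsf O^\top$.

**Lemma 1.** *Let $\mathsf D=\operatorname{Cov}(X|U)$.*

*(a) The integral converges absolutely, and*
$$\operatorname{tr}\mathsf\Delta(X|U)=2h(X|U)-n\log(2\pi e),\qquad \mathsf\Delta(X|U)\preceq\log\mathsf D\preceq\mathsf D-\mathsf I .$$

*(b) If $X'$ is independent of $(X,U)$ and $\mathsf T\mathsf T^\top+\mathsf T'\mathsf T'^\top=\mathsf I$, then*
$$\mathsf E_s(\mathsf TX+\mathsf T'X'|U)\succeq\mathsf T\,\mathsf E_s(X|U)\,\mathsf T^\top+\mathsf T'\,\mathsf E_s(X')\,\mathsf T'^\top .$$

*(c) If $0\prec\mathsf P\preceq\mathsf I$, then for any $U'$,*
$$\mathsf E_s(\mathsf P^{-1/2}X|U,U')\preceq\mathsf P^{-1/2}\,\mathsf E_s(X|U)\,\mathsf P^{-1/2}.$$

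*Proof.* (a) The I-MMSE identity [13], applied conditionally on $U$, states that
$$\int_0^g\operatorname{tr}\mathsf E_s\,ds=2I(X;\sqrt gX+G|U)=2h(X+G/\sqrt g\,|U)+n\log\frac g{2\pi e}.$$
As $g\to\infty$, the entropy on the right decreases to $h(X|U)$, by upper semicontinuity of entropy under a second-moment bound and monotone convergence. This gives the trace formula.

Linear estimation of $X-\mathbb E[X|U]$ gives $\mathsf E_s\preceq(\mathsf D^{-1}+s\mathsf I)^{-1}$. Thus
$$\log\mathsf D-\mathsf\Delta(X|U)=\int_0^\infty\big((\mathsf D^{-1}+s\mathsf I)^{-1}-\mathsf E_s\big)ds \tag{10}$$
has a positive semidefinite integrand with integrable trace. The remaining claims follow.

(b) The noisy observation of $\mathsf TX+\mathsf T'X'$ can be realized as $\mathsf T(\sqrt sX+G)+\mathsf T'(\sqrt sX'+G')$, with $G'$ an independent copy of $G$. Revealing the two bracketed vectors separately can only decrease the error covariance. By independence, it then equals the right side.

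(c) The observation $\sqrt sX+G$ can be simulated from $\sqrt s\,\mathsf P^{-1/2}X+G$ by multiplying by $\mathsf P^{1/2}$ and adding independent $\mathcal N(0,\mathsf I-\mathsf P)$ noise. Revealing $U'$ decreases the error further. ∎

**Lemma 2.** *If $h(V)>-\infty$, there is a matrix $\mathsf K_V$ satisfying (4) and $\mathsf\Delta(\mathsf K_V^{-1/2}V)=0$.*

*Proof.* Let $V'=\mathsf\Sigma_V^{-1/2}V$, so that $N(V')\le1$. The set $\mathcal H$ of symmetric matrices $\mathsf H\preceq0$ with trace $n\log N(V')$ is nonempty, compact and convex. Define
$$\Psi(\mathsf H)=\mathsf H+\mathsf\Delta(e^{-\mathsf H/2}V').$$
The vector $e^{-\mathsf H/2}V'$ has covariance $e^{-\mathsf H}$ and entropy $h(V')-\frac12\operatorname{tr}\mathsf H$. By Lemma 1(a), $\Psi$ maps $\mathcal H$ into itself.

To see that $\Psi$ is continuous, fix a unit vector $u$ and write
$$u^\top\mathsf E_s(e^{-\mathsf H/2}V')u=\inf_\phi\mathbb E\big(u^\top e^{-\mathsf H/2}V'-\phi(\sqrt s\,e^{-\mathsf H/2}V'+G)\big)^2,$$
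where $\phi$ ranges over bounded continuous functions. This is an infimum of continuous functions of $\mathsf H$, so it is upper semicontinuous. By (10) and Fatou's lemma, $-u^\top\Psi(\mathsf H)u$ is lower semicontinuous. The sum of these functions over an orthonormal basis containing $u$ is constant, so each is continuous. By polarization, $\Psi$ is continuous.

Brouwer's theorem gives $\mathsf H\in\mathcal H$ with $\mathsf\Delta(e^{-\mathsf H/2}V')=0$. Set $\mathsf K_V=\mathsf\Sigma_V^{1/2}e^{\mathsf H}\mathsf\Sigma_V^{1/2}$. Then (4) holds, and $\mathsf K_V^{-1/2}V$ is an orthogonal image of $e^{-\mathsf H/2}V'$. ∎

For a vector with independent coordinates, $\mathsf\Delta$ is diagonal with entries $\log N(\xi_j)$. This gives the formula stated after Theorem 1.

**Lemma 3.** *Let $(\mathsf A,\mathsf W)$ be detectable and $\mathsf\Sigma\succeq0$. There is a constant $c'$ such that $0\preceq\mathsf P\preceq\mathsf{APA}^\top+\mathsf\Sigma$ implies $\operatorname{tr}\mathsf P\le c'(1+\operatorname{tr}\mathsf{WP})$.*

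*Proof.* Otherwise, normalizing a sequence of violating matrices and passing to a limit gives $\mathsf\Pi\succeq0$ with trace one, $\mathsf{W\Pi}=0$ and $\mathsf\Pi\preceq\mathsf{A\Pi A}^\top$. Choose $\mathsf J$ so that $\mathsf A_0=\mathsf A-\mathsf{JW}$ is stable. Then $\mathsf\Pi\preceq\mathsf A_0\mathsf\Pi\mathsf A_0^\top$. Iterating gives $\mathsf\Pi=0$, a contradiction. ∎

### B. Proof of Theorem 1

Write $\mathsf K=\mathsf K_V$, $d=b-b_{\min}$ and $\rho=\mathbb R_{\rm G}(\mathsf K,d)$.

*Multipliers.* The feasible set in (3) is bounded by Lemma 3, and the objective diverges as $\det\mathsf P\to0$. So a minimizer $\mathsf P\succ0$ exists.

Change the state coordinates so that $\mathsf{APA}^\top+\mathsf K=\mathsf I$. This changes $\mathsf K^{-1/2}V$ only by an orthogonal map. Now $\mathsf P\preceq\mathsf I$ and $2\rho=-\log\det\mathsf P$.

The constraints in (3) are affine, and they hold strictly at small multiples of $\mathsf I$. Hence there are Karush–Kuhn–Tucker multipliers $\lambda\ge0$ and $\mathsf\Theta\succeq0$ with
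$$\mathsf A^\top\mathsf A-\mathsf P^{-1}+\lambda\mathsf W+\mathsf\Theta-\mathsf A^\top\mathsf{\Theta A}=0,\qquad \mathsf{\Theta P}=\mathsf\Theta,\qquad \lambda\operatorname{tr}\mathsf{WP}=\lambda d .$$
The second relation gives $\mathsf\Theta\mathsf P^{\pm1/2}=\mathsf\Theta$. Put
$$\mathsf\Gamma=\mathsf I-\mathsf\Theta,\qquad \mathsf T=\mathsf{AP}^{1/2},\qquad \mathsf\Omega=\lambda\mathsf P^{1/2}\mathsf W\mathsf P^{1/2}.$$
Multiplying the first relation by $\mathsf P^{1/2}$ on both sides yields
$$\mathsf\Gamma=\mathsf\Omega+\mathsf T^\top\mathsf{\Gamma T}. \tag{11}$$
Since $\mathsf{TT}^\top=\mathsf I-\mathsf K\prec\mathsf I$, iterating (11) shows that $\mathsf\Gamma=\sum_{j\ge0}(\mathsf T^j)^\top\mathsf\Omega\mathsf T^j\succeq0$.

*One time step.* Fix a feasible policy with finite directed information. Let
$$r_i=I(S^i;\hat Z_i|\hat Z^{i-1}),\qquad \mathsf D_i=\operatorname{Cov}(S_i|\hat Z^i).$$
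For $i\ge2$, let
$$\bar{\mathsf\Delta}_i=\mathsf\Delta(S_i|\hat Z^{i-1}),\qquad \mathsf\Delta_i=\mathsf\Delta(\mathsf P^{-1/2}S_i|\hat Z^i).$$
These are well defined because $h(S_i|\hat Z^{i-1})\ge h(V)$ and $h(S_i|\hat Z^i)\ge h(S_i|\hat Z^{i-1})-r_i$. Lemma 1 gives four inequalities:
$$2r_i\ge2\rho+\operatorname{tr}(\bar{\mathsf\Delta}_i-\mathsf\Delta_i), \tag{12}$$
$$\operatorname{tr}\mathsf\Theta(\bar{\mathsf\Delta}_i-\mathsf\Delta_i)\ge0, \tag{13}$$
$$\operatorname{tr}\mathsf{\Omega\Delta}_i\le\lambda(\operatorname{tr}\mathsf{WD}_i-d), \tag{14}$$
$$\mathsf T\mathsf\Delta_i\mathsf T^\top\preceq\bar{\mathsf\Delta}_{i+1}. \tag{15}$$
Here (12) follows from the trace formula in (a). Inequality (13) follows from (c) and $\mathsf{\Theta P}^{-1/2}=\mathsf\Theta$. Inequality (14) follows from $\mathsf\Delta_i\preceq\mathsf P^{-1/2}\mathsf D_i\mathsf P^{-1/2}-\mathsf I$. For (15), apply (b) and Lemma 2 to
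$$S_{i+1}=\mathsf T(\mathsf P^{-1/2}S_i)+\mathsf K^{1/2}(\mathsf K^{-1/2}V_i).$$

By (12) and (13), $2r_i\ge2\rho+\operatorname{tr}\mathsf\Gamma(\bar{\mathsf\Delta}_i-\mathsf\Delta_i)$. Expand $\operatorname{tr}\mathsf{\Gamma\Delta}_i$ by (11), and use (14), (15) and $\mathsf\Gamma\succeq0$. The result is
$$2r_i\ge2\rho-\lambda(\operatorname{tr}\mathsf{WD}_i-d)+\operatorname{tr}\mathsf\Gamma\bar{\mathsf\Delta}_i-\operatorname{tr}\mathsf\Gamma\bar{\mathsf\Delta}_{i+1}. \tag{16}$$

*Summation.* Let $\tau=t-\lceil\sqrt t\,\rceil$ and $\bar{\mathsf D}=\frac1t\sum_{i\le\tau}\mathsf D_i$. The estimates below are uniform over feasible policies.

By (9), $\sum_{i\le\tau}\operatorname{tr}\mathsf W_i\mathsf D_i\le t(d+o(1))$. Since $\mathsf W_i\to\mathsf W$ uniformly for $i\le\tau$,
$$\operatorname{tr}\mathsf W\bar{\mathsf D}\le d+o(1)\,(1+\operatorname{tr}\bar{\mathsf D}).$$
Also $\mathsf D_{i+1}\preceq\mathsf{AD}_i\mathsf A^\top+\mathsf\Sigma_V$, so $\bar{\mathsf D}\preceq\mathsf A\bar{\mathsf D}\mathsf A^\top+\mathsf\Sigma_V+\mathsf\Sigma_{X_1}$. Lemma 3 now gives $\operatorname{tr}\bar{\mathsf D}=O(1)$, and hence $\operatorname{tr}\mathsf W\bar{\mathsf D}\le d+o(1)$.

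In particular $\operatorname{tr}\mathsf D_\tau=O(t)$, so $\bar{\mathsf\Delta}_{\tau+1}\preceq O(\log t)\,\mathsf I$ by Lemma 1(a). Conditioning further on $S_1$ gives $\bar{\mathsf\Delta}_2\succeq\mathsf\Delta(V)$. Summing (16) over $2\le i\le\tau$ therefore yields $\sum_ir_i\ge t\rho-o(t)$. ∎

### C. Proof of Theorem 4

We first construct sources that are hard to quantize in one step. The loss $\frac12\log\ell$ is familiar from memoryless sources [21]. To double it, we mix memoryless sources that have the same optimal output distribution but different rates.

**Lemma 4.** *There is an absolute constant $c_0$ such that the following holds for each $\ell$, both for $g=\ell$ with $\xi$ finitely supported and for $g=\sqrt\ell$ with $\xi$ Gaussian. There is a pair $(\xi,\xi^\star)$ in $\mathbb R^\ell\times\mathbb R^\ell$, with $\mathbb E\xi=0$ and finite $I^\star=I(\xi;\xi^\star)$ and $d^\star=\mathbb E\|\xi-\xi^\star\|^2$, such that every discrete $\hat\xi$ jointly distributed with $\xi$ satisfies*
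$$H(\hat\xi)+\tfrac12\mathbb E\|\xi-\hat\xi\|^2\ge I^\star+\tfrac12d^\star+\log g-c_0. \tag{17}$$

*Proof.* We will construct pairs whose information density has the form $\jmath(x,z)=\psi(x)-\frac12\|x-z\|^2$, and for which this function satisfies
$$\mathbb P[\jmath(\xi,z)\ge y]\le Ce^{-y}/g\qquad\text{for all }z\in\mathbb R^\ell,\ y\in\mathbb R, \tag{18}$$
with $C$ absolute.

This suffices. Suppose that the left side of (17) is finite, let $q$ be the mass function of $\hat\xi$, and put $\Xi=-\log q(\hat\xi)-\jmath(\xi,\hat\xi)$. A union bound gives
$$\mathbb P[\Xi\le s]\le\sum_z\mathbb P[\jmath(\xi,z)\ge-\log q(z)-s]\le Ce^s/g .$$
Hence $\mathbb E\,\Xi\ge\log(g/C)-1$. This is (17), since $\mathbb E\psi(\xi)=I^\star+\frac12d^\star$.

In both constructions $\mathbb Ee^{\jmath(\xi,z)}\le1$ for all $z$. By Markov's inequality, it is enough to prove (18) for large $\ell$.

*Gaussian case.* Let $\xi=\xi^\star+G$, with $\xi^\star$ and $G$ independent standard Gaussians. Then $\psi(x)=\frac\ell2\log2+\frac14\|x\|^2$. Tilting the law of $\xi$ by $e^{\jmath(\cdot,z)}$ gives $\mathcal N(z,\mathsf I)$.

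Up to a constant, $\jmath(x,z)=-\frac14\|x-2z\|^2$. Under the tilted law, $\|x-2z\|^2$ is the sum of a $\chi^2_{\ell-1}$ variable and an independent variable, so its density is $O(\ell^{-1/2})$. Undoing the tilt gives (18).

*Finite case.* Let $a\approx1.1997$ solve $a\tanh a=1$, and let $P_0$ be uniform on $\{\pm a\}$. Let $P_1$ put mass $1/(4\tanh2)$ at each of $\pm2$ and the rest at $0$. Set $P_\theta=(1-\theta)P_0+\theta P_1$. Then $\mathbb E_\theta[x\tanh x]=1$ for all $\theta$. Define
$$j(x,u)=xu+\frac{1-u^2}2-\log\cosh x,\qquad f_\theta(u)=\mathbb E_\theta e^{j(x,u)}=e^{(1-u^2)/2}\,\mathbb E_\theta\frac{\cosh ux}{\cosh x}.$$

We claim that there are $\theta_0,\kappa>0$ with
$$f_\theta(u)\le e^{-\kappa(|u|-1)^2}\qquad\text{for all }u\in\mathbb R,\ 0\le\theta\le\theta_0. \tag{19}$$
The function $f_\theta$ is even, with $f_\theta(1)=1$ and $f'_\theta(1)=0$. The derivative $(\log f_0)'(u)=a\tanh(au)-u$ is positive on $(0,1)$ and negative on $(1,\infty)$, and $(\log f_0)''(1)=a^2-2<0$. For small $\theta$, Taylor's theorem gives (19) near $\pm1$, and continuity gives it on compact sets avoiding $\pm1$. For large $|u|$, use $f_\theta(u)\le e^{(1-u^2)/2+2|u|}$.

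Draw $\theta$ uniformly from $[0,\theta_0]$, and then draw the coordinates of $\xi$ independently from $P_\theta$. Put $\jmath(x,z)=\sum_kj(x_k,z_k)$, which has the required form. Let
$$\mathbb P[\xi^\star=z\,|\,\xi=x]=2^{-\ell}e^{\jmath(x,z)},\qquad z\in\{\pm1\}^\ell .$$
By symmetry $\xi^\star$ is uniform, so $\jmath$ is the information density.

To prove (18), assume by symmetry that all $z_k\ge0$. If $\kappa\sum_k(z_k-1)^2\ge\log\ell$, then (19) and Markov's inequality give (18). Assume the opposite.

For fixed $\theta$, let $\tilde{\mathbb P}_\theta$ be the product law whose $k$th factor is $P_\theta(x)e^{j(x,z_k)}/f_\theta(z_k)$. Under this law, denote the mean and variance of $\jmath(\xi,z)$ by $M(\theta)$ and $v(\theta)$. Let $\beta(\theta)$ be the sum of the third absolute central moments of its summands.

Each of $M'$, $v$ and $\beta$ is a sum over $k$ of a fixed continuous function of $(\theta,z_k)$ that is bounded in absolute value by $e^{O(1+z_k)}=\ell^{o(1)}$. All but at most $\sqrt\ell$ indices satisfy $(z_k-1)^2\le\log\ell/(\kappa\sqrt\ell)$. Thus $M'/\ell$, $v/\ell$ and $\beta/\ell$ converge, uniformly in $\theta$ and in such $z$, to their values at $z=(1,\dots,1)$.

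At that point $v/\ell$ is positive on $[0,\theta_0]$, and $M/\ell=1-\mathbb E_\theta\log\cosh x$ has slope
$$\log\cosh a-\frac{\log\cosh2}{2\tanh2}=0.593\ldots-0.687\ldots<0 .$$
So, for large $\ell$, both $-M'$ and $v$ lie between positive constant multiples of $\ell$, and $\beta=O(\ell)$.

The nonuniform Berry–Esseen inequality for independent summands [22] states that the distribution function of the standardized sum differs from the standard normal one at $w$ by at most an absolute constant times $\beta v^{-3/2}(1+|w|)^{-3}$. Therefore
$$\tilde{\mathbb P}_\theta[y\le\jmath<y+1]\le\frac{C'}{\sqrt\ell}\Big(1+\frac{|y-M(\theta)|}{\sqrt\ell}\Big)^{-3}.$$
Since $-M'$ is of order $\ell$, the right side integrates over $\theta$ to $O(1/\ell)$. Undoing the tilt and using $f_\theta\le1$ gives $\mathbb P[y\le\jmath<y+1]=O(e^{-y}/\ell)$. Summing over $y,y+1,\dots$ proves (18). ∎

*Proof of Theorem 4.* Take
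$$\mathsf A=\epsilon\mathsf I,\quad \mathsf B=\mathsf I,\quad \mathsf Q=\mathsf S_t=\epsilon^{-2}\mathsf I,\quad \mathsf R=0,\quad X_1=0,\quad V_i=\xi_i+\epsilon G_i .$$
Here the $\xi_i$ are independent copies of the vector in Lemma 4, and the $G_i$ are independent standard Gaussians. Then $\mathsf F_i=\mathsf I$, and for $i\ge2$,
$$Z_i=S_i=\xi_{i-1}+\zeta_i,\qquad \zeta_i=\epsilon(G_{i-1}+S_{i-1}).$$
Choose $\epsilon>0$ so small that $\sup_i\mathbb E\|\zeta_i\|^2\le1$. Let $b=b_{\min}+d^\star+2$.

The reproduction $\hat Z_1=0$, $\hat Z_i=\xi^\star_{i-1}$ is causal. Its distortion is at most $d^\star+1$, and its information is at most $I^\star$ per step. Thus $\mathbb R(b)\le I^\star$.

For any policy, $\xi_{i-1}$ is independent of $(\zeta_i,\hat Z^{i-1})$. Apply (17) to $\hat Z_i-\zeta_i$, conditionally on that pair. Since conditioning reduces entropy,
$$H(\hat Z_i|\hat Z^{i-1})+\tfrac12\mathbb E\|Z_i-\hat Z_i\|^2\ge I^\star+\tfrac12d^\star+\log g-c_0 .$$
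Summing over $i$ and using (9) gives $\mathbb H(b)\ge I^\star+\log g-c_0-1$. ∎

## VI. Achievability theorems: tools and proofs

### A. Simulating a causal test channel

In this subsection and the next, $O$, $Z$ and $\hat Z$ denote the whole sequences of Section III.

**Lemma 5.** *Let $\hat Z$ be a discrete causal reproduction with $H(\hat Z)<\infty$ and finite distortion. Put $p_i=P(\hat Z_i|\hat Z^{i-1},O)$. Suppose that $\pi_1,\dots,\pi_t$ are positive functions of the entire sequence $\hat Z$ with*
$$\sum_i\mathbb E\Big|\log\frac{p_i}{\pi_i}\Big|\le t\sigma .$$
*Then some mixture of three deterministic causal reproductions has no larger distortion and has entropy at most*
$$I(O;\hat Z)+t\log\big(3.06(\sigma+1.02)\big)+\log3 .$$

*Proof.* Attach to every string $z^i$, $i\le t$, a unit exponential variable $\omega(z^i)$, all independent of each other and of $O$. Generate $\hat Z_i$ as the minimizer over $z$ of
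$$\frac{\omega(\hat Z^{i-1},z)}{P(z|\hat Z^{i-1},O^i)},$$
and call the minimum $E_i$. The minimum of independent exponentials is independent of its location. Hence $(O,\hat Z)$ has the prescribed law, and the $E_i$ are unit exponentials. Also $\omega(\hat Z^i)=p_iE_i$.

Let $\mu=\sigma+1.02$ and $\phi(u)=e^{-|u|/\mu}/(2\mu)$. Define
$$q_\omega(z^t)=P_{\hat Z}(z^t)\prod_{i=1}^t\frac{\phi\big(\log\omega(z^i)-\log\pi_i(z^t)\big)}{\omega(z^i)}.$$
For fixed $z^t$, the factors in the product are independent. Each has expectation
$$\int_0^\infty\phi(\log x-\log\pi_i)\,e^{-x}\frac{dx}x\le1 .$$
So $\mathbb E\sum_{z^t}q_\omega(z^t)\le1$, and Jensen's inequality gives $H(\hat Z|\omega)\le-\mathbb E\log q_\omega(\hat Z)$.

We have $\sum_i\mathbb E\log p_i=-H(\hat Z|O)$ and $\mathbb E\log E_i=-\gamma$, where $\gamma$ is Euler's constant. Therefore
$$H(\hat Z|\omega)\le I(O;\hat Z)-t\gamma+t\log(2\mu)+\frac1\mu\sum_i\mathbb E\Big|\log\frac{p_i}{\pi_i}+\log E_i\Big| .$$
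Since $\mathbb E|\log E_i|=1.015\ldots$, the last term is at most $t$. Since $2e^{1-\gamma}<3.06$, we obtain $H(\hat Z|\omega)\le I(O;\hat Z)+t\log(3.06\mu)$.

Almost every $\omega$ defines a deterministic causal reproduction, and thus a point (entropy, distortion) in the plane. The mean of these points lies in their convex hull. By Carathéodory's theorem it is a mixture of three of them. The choice among the three adds at most $\log3$ to the entropy. ∎

The $\pi_i$ appear only in the analysis, so their dependence on future outputs does not affect causality.

### B. Proofs of Theorems 5 and 3

*Proof of Theorem 5.* Fix a small $\epsilon>0$. A square-integrable vector on a grid has finite entropy, so $R_t$ is finite on $(0,\infty)$. It is also convex, and hence continuous. Choose a causal reproduction $\hat Z$ with distortion strictly below $d$ and
$$I(O;\hat Z)\le t(R_t(d)+\epsilon). \tag{20}$$
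Rounding $\hat Z$ to a fine grid preserves these properties. We may thus assume that it is discrete with finite entropy.

*A coarse copy of the output.* Let $\delta=\sqrt{12d/\ell}$, and let $\eta$ be uniform on $[0,1)$, independent of everything else. Write $[x]=\lfloor x/\delta+\eta\rfloor$, applied to each coordinate. Put
$$Q=[\hat Z],\qquad D=[\hat Z]-[Z]\in\mathbb Z^{\ell t}.$$
For real $x,x'$, the average of $|[x]-[x']|$ over $\eta$ is $|x-x'|/\delta$. By the Cauchy–Schwarz inequality, $\mathbb E\|D\|_1\le\ell t/\sqrt{12}$. Comparing each coordinate with the mass function $\frac34\,7^{-|k|}$ gives
$$H(D)\le\ell t\Big(\log\frac43+\frac{\log7}{\sqrt{12}}\Big)\le0.85\,\ell t .$$
Since $[Z]$ is a function of $(O,\eta)$,
$$H(Q|O,\eta)\le H(D). \tag{21}$$

The sequence $\delta([Z]+\frac12-\eta)$ is itself a causal reproduction, with distortion exactly $d$. Therefore
$$tR_t(d)\le H([Z]\,|\eta)=I([Z];Q|\eta)+H([Z]\,|Q,\eta)\le I(O;Q|\eta)+H(D).$$
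Combining this with (20) gives
$$I(O;\hat Z|Q,\eta)=I(O;\hat Z)-I(O;Q|\eta)\le H(D)+t\epsilon. \tag{22}$$
By (21) and (22), we can fix a value of $\eta$ for which $Q$, now a function of $\hat Z$, satisfies
$$I(O;\hat Z|Q)+H(Q|O)\le t(1.7\ell+\epsilon). \tag{23}$$

*The predictor.* Set
$$\pi_i=P(\hat Z_i|\hat Z^{i-1},Q),\qquad \tilde p_i=P(\hat Z_i|\hat Z^{i-1},Q,O).$$
Then $\log(p_i/\pi_i)=\log(\tilde p_i/\pi_i)-\log(\tilde p_i/p_i)$. By the chain rule,
$$\sum_i\mathbb E\log\frac{\tilde p_i}{\pi_i}=I(O;\hat Z|Q),\qquad \sum_i\mathbb E\log\frac{\tilde p_i}{p_i}=I(Q;\hat Z|O)=H(Q|O).$$
Each of these log-likelihood ratios has a negative part of mean at most $1/e$, because $\log x\le x/e$. By (23), Lemma 5 applies with $\sigma=1.7\ell+\epsilon+4/e$. For small $\epsilon$, we have $3.06\,e^\epsilon(\sigma+1.02)<6\ell+8$. This proves the general bound.

*Gaussian sources.* Start again from (20), before rounding. Replace $(O,\hat Z)$ by the jointly Gaussian pair with the same first and second moments. The distortion is unchanged. The information does not increase, by the maximum entropy property of the Gaussian law. Causality is preserved: $O-\mathbb E[O|O^i]$ is uncorrelated with $(O^i,\hat Z^i)$, and so becomes independent of it.

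Let $r_i=I(O;\hat Z_i|\hat Z^{i-1})$. In canonical coordinates, the corresponding conditional information density is distributed as
$$r_i+\sum_{k\le\ell}\frac{\varrho_k}2\big(G_k^2-G_k'^2\big),$$
where $\varrho_k\in[0,1)$ are the canonical correlations and $G_k,G_k'$ are independent standard normals. Its variance is at most $\ell$.

Now round $\hat Z$ down to successively finer dyadic grids. For each $i$, the loss $\iota$ in $I(O;\hat Z^i)$ tends to zero. The difference between the original and rounded information densities is a log-likelihood ratio of mean $\iota$. By Pinsker's inequality, its $L^1$ norm is at most $\iota+\sqrt{2\iota}$. Taking differences in $i$, the conditional information densities also converge in $L^1$.

For a fine enough grid, Lemma 5 therefore applies to the rounded sequence, with $\pi_i=e^{r_i}P(\hat Z_i|\hat Z^{i-1})$ and $\sigma=\sqrt\ell+\epsilon$. For small $\epsilon$, we have $3.06\,e^\epsilon(\sigma+1.02)<7\sqrt\ell$. ∎

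*Proof of Theorem 3.* Since $\operatorname{rank}\mathsf F_i\le\ell$, each $Z_i$ lies in a deterministic subspace of dimension $\ell$. Projecting $\hat Z_i$ onto that subspace increases neither distortion nor information, so we may work in $\mathbb R^\ell$.

For large $t$, the number $d_t=(tb-c_t)/(t-1)$ is positive. Apply Theorem 5 with horizon $t-1$ and distortion $d_t$, use (9), and let $t\to\infty$. ∎

### C. Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Theorem 1 gives "$\ge$" in (6). For the reverse inequality, we place the excess covariance in rare large jumps.

Fix an admissible $\mathsf K$. Let $V=V'+J$, where $V'\sim\mathcal N(0,\mathsf K)$ and $J$ is independent of $V'$. With probability $p$, draw $J$ from $\mathcal N(0,(\mathsf\Sigma-\mathsf K)/p)$; otherwise set $J=0$. Then $\mathsf\Sigma_V=\mathsf\Sigma$ and $N(V)\ge N(V')\ge\nu$. With $h_2$ the binary entropy function,
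$$I(V;J)\le h_2(p)+\frac p2\log\det\big(\mathsf I+\mathsf K^{-1}(\mathsf\Sigma-\mathsf K)/p\big)\longrightarrow0\quad\text{as }p\to0 .$$

Take $\mathsf P$ feasible in (3) with $\operatorname{tr}\mathsf{WP}<d$. Such matrices approach the minimum, as one sees by slightly shrinking a minimizer. Put $\bar{\mathsf P}=\mathsf{APA}^\top+\mathsf K$, and let $S_i'$ be the part of $S_i$ driven by the $V'_j$. Following [2], introduce the sensor
$$\Upsilon_i=(\mathsf P^{-1}-\bar{\mathsf P}^{-1})^{1/2}S'_i+G_i,$$
with independent standard Gaussian $G_i$.

Since $S_1'=0$, induction on the Kalman recursion gives $\operatorname{Cov}(S'_i|\Upsilon^{i-1})\preceq\bar{\mathsf P}$ and $\operatorname{Cov}(S'_i|\Upsilon^i)\preceq\mathsf P$. Thus the causal reproduction $\hat Z_i=\mathsf F_i\,\mathbb E[S_i|J^{i-1},\Upsilon^i]$ has distortion at most $\operatorname{tr}\mathsf{WP}+o(1)$. Its information is at most
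$$I(V^{t-1};J^{t-1})+I(V'^{\,t-1};\Upsilon^t)\le t\,I(V;J)+\frac t2\log\frac{\det\bar{\mathsf P}}{\det\mathsf P}.$$
Let $t\to\infty$ and $p\to0$, and then optimize over $\mathsf P$ and $\mathsf K$. ∎

*Proof of Corollary 1.* Let $d=b-b_{\min}<1$, and take independent $G_i\sim\mathcal N\big(0,\frac{d-d^2}n\mathsf W^{-1}\big)$. Put $\hat S_i=S_i+G_i$. The reproduction $\hat Z_i=\mathsf F_i\hat S_i$ is feasible for large $t$. Since $\hat S_i-\mathsf A\hat S_{i-1}=V_{i-1}+G_i-\mathsf AG_{i-1}$,
$$\mathbb R(b)\le h(V+G_2-\mathsf AG_1)-h(G_2)=\frac n2\log\frac{N(V)(\det\mathsf W)^{1/n}}{d/n}+o(1).$$
Here we used the same continuity of entropy as in Lemma 1(a). The right side of (2) has the same expansion. The claim about $\mathbb H(b)$ follows from (7). ∎

## VII. Conclusion

A single Gaussian noise of equal entropy bounds the rate-cost function of every fully observed plant satisfying (A), and this comparison gives the optimal converse in terms of covariance and entropy. For every linear system (1), the rate-cost function also determines the minimum quantizer entropy to within $\log\ell+O(1)$, and no smaller universal gap is possible beyond the additive constant.

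Three questions remain. We have no explicit evaluation of $\mathbb R(b)$ for non-Gaussian partially observed systems. The best additive constants in (7) and (8) are unknown. Finally, we do not know whether a structured, time-invariant code can attain a gap logarithmic in $\ell$ for every noise and every cost.

## References

[1] V. Kostina and B. Hassibi, "Rate-cost tradeoffs in control," *IEEE Trans. Autom. Control*, 2019; arXiv:1612.02126.

[2] T. Tanaka, K.-K. K. Kim, P. A. Parrilo, and S. K. Mitter, "Semidefinite programming approach to Gaussian sequential rate-distortion trade-offs," *IEEE Trans. Autom. Control*, 2017.

[3] T. Tanaka, P. Mohajerin Esfahani, and S. K. Mitter, "LQG control with minimum directed information: Semidefinite programming approach," *IEEE Trans. Autom. Control*, 2018.

[4] P. A. Stavrou, J. Østergaard, and M. Skoglund, "Bounds on the sum-rate of MIMO causal source coding systems with memory under spatio-temporal distortion constraints," *Entropy*, vol. 22, art. 842, 2020.

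[5] J. Ziv, "On universal quantization," *IEEE Trans. Inf. Theory*, 1985.

[6] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, 1992.

[7] E. I. Silva, M. S. Derpich, and J. Østergaard, "A framework for control system design subject to average data-rate constraints," *IEEE Trans. Autom. Control*, 2011.

[8] T. Tanaka, K. H. Johansson, T. Oechtering, H. Sandberg, and M. Skoglund, "Rate of prefix-free codes in LQG control systems," *Proc. IEEE ISIT*, 2016.

[9] P. A. Stavrou, J. Østergaard, and C. D. Charalambous, "Zero-delay rate distortion via filtering for vector-valued Gaussian sources," *IEEE J. Sel. Topics Signal Process.*, 2018.

[10] E. U. Atay, V. Chandrasekaran, and V. Kostina, "Rate-cost tradeoffs in nonlinear control," arXiv:2604.20369, 2026.

[11] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, 2018.

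[12] C. T. Li, "The optimal constant for one-shot channel simulation and strong functional representation lemma," arXiv:2611.13397, 2026.

[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[14] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, 2006.

[15] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, 2013.

[16] R. Zamir and M. Feder, "A generalization of the entropy power inequality with applications," *IEEE Trans. Inf. Theory*, 1993.

[17] E. Aras and T. A. Courtade, "Entropy inequalities and Gaussian comparisons," arXiv:2206.14182, 2022.

[18] S. M. Sriramu and A. B. Wagner, "Optimal redundancy in exact channel synthesis," *Proc. IEEE ISIT*, 2024.

[19] G. Flamich, S. Hill, F. Alajaji, and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279, 2026.

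[20] Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729, 2026.

[21] Z. Zhang, E.-H. Yang, and V. K. Wei, "The redundancy of source coding with a fidelity criterion. Part one: Known statistics," *IEEE Trans. Inf. Theory*, 1997.

[22] A. Bikelis, "Estimates of the remainder term in the central limit theorem," *Litovsk. Mat. Sb.*, vol. 6, 1966.
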